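# Module coends and relative Serre duality beyond finite tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bortolussi and Mombelli expressed the relative Serre functor of an exact indecomposable module category over a finite tensor category as a module coend. We compute their module (co)ends for every algebra $A$ in every tensor category, without assuming finiteness of the category, exactness or indecomposability. We then determine when the coend is a relative Serre functor, for tensor categories of moderate growth in which every object is a quotient of a central object. This happens exactly when $A$ has no nonzero nilpotent ideal. In particular, the Etingof–Ostrik conjecture on exact algebras holds in all braided tensor categories of moderate growth, over any field.

## 1. Introduction

Let $\Bbbk$ be a field. A *tensor category* $\mathcal C$ is an essentially small $\Bbbk$-linear abelian rigid monoidal category with bilinear tensor product and $\operatorname{End}(\mathbf 1)=\Bbbk$, in which every object $X$ has finite length $\ell(X)$. It may have infinitely many simple objects and no nonzero projectives.

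Algebras and modules are objects of $\mathcal C$, ideals are two-sided, and functors are $\Bbbk$-linear. The category $\mathcal C_A$ of right $A$-modules is a left $\mathcal C$-module category via $X\triangleright M=X\otimes M$. We write $\mathcal C_A^{\rm bop}$ for the same category with $X$ acting as $X^{**}$.

Call $A$ *exact* if the internal Hom functor $\underline{\operatorname{Hom}}(M,-)$ is exact for every $M\in\mathcal C_A$. When $\mathcal C$ is finite, every finite module category is some $\mathcal C_A$, and this is the usual notion of exactness [EGNO, §§7.9–7.10]. A *relative Serre functor* is an endofunctor $S$ of $\mathcal C_A$ with natural isomorphisms
$$\underline{\operatorname{Hom}}(M,N)^*\cong\underline{\operatorname{Hom}}(N,SM).$$

### Previous results

Bortolussi and Mombelli [BM] treat **finite** $\mathcal C$ and **exact** module categories. They identify $\mathcal C_A^{\rm op}\boxtimes_{\mathcal C}\mathcal C_B$ with the bimodule category ${}_A\mathcal C_B$ by $\overline M\boxtimes N\mapsto{}^*M\otimes N$. They invert the two Eilenberg–Watts functors by a module end and a module coend. For indecomposable $\mathcal C_A$ they deduce that the relative Serre functor is
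$$\mathbb S(M)=\oint^{U}\underline{\operatorname{Hom}}(M,U)^*\triangleright U. \tag{1.1}$$
See [BM, Theorems 4.5 and 4.11]. The strongest related results known to me are the following.

**Finite tensor categories.**

- A relative Serre functor exists if and only if the module category is exact [FSS1, §4.4].
- For non-exact module categories, [FSS2] gives Eilenberg–Watts equivalences using ordinary (co)ends and twisted centres. Shimizu [Sh] studies $\underline{\operatorname{Hom}}(-,A)^*$ as a substitute for the Serre functor.
- Coulembier, Stroiński and Zorman [CSZ, Theorem 7.1] proved the Etingof–Ostrik conjecture. They show that $A$ is exact if and only if it is a product of simple algebras, if and only if it has no nonzero nilpotent ideal.

**Non-finite tensor categories.**

- Skryabin [Sk1] obtains exactness of simple algebras in the category of comodules over a weakly finite Hopf algebra.
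- Coulembier and Sherman [CS, Theorem A(3)] extend the criterion of [CSZ] to symmetric categories over algebraically closed fields of positive characteristic, provided the category is *well-fibered*. This means that it has a symmetric tensor functor to a geometrically reductive, maximally nilpotent category. That every symmetric tensor category of moderate growth is well-fibered is stated there as a conjecture.
- In [CS] it is left open whether an algebra without nonzero nilpotent ideals is a product of simple algebras for representations of supergroups in characteristic zero.

### New results

**Theorem 1.** Let $A,B$ be arbitrary algebras in an arbitrary tensor category $\mathcal C$.

**(a)** For every module functor $F:\mathcal C_A\to\mathcal C_B$, the module end $\oint_M{}^*M\otimes F(M)$ exists in ${}_A\mathcal C_B$ and equals $F(A)$. On right exact functors, this construction is quasi-inverse to $V\mapsto-\otimes_AV$.

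**(b)** For every module functor $G:\mathcal C_A^{\rm bop}\to\mathcal C_B$, the module coend $\oint^U{}^*U\otimes G(U)$ exists in ${}_A\mathcal C_B$ and equals $G(A^*)$. On left exact functors, this construction is quasi-inverse to $V\mapsto{}^*(V^*\otimes_A{}^*(-))$.

**(c)** The module coend (1.1) exists, and $\mathbb S\cong\underline{\operatorname{Hom}}(-,A)^*$ as module functors $\mathcal C_A\to\mathcal C_A^{\rm bop}$. There are natural maps
$$\phi_{M,N}:\underline{\operatorname{Hom}}(M,N)^*\to\underline{\operatorname{Hom}}(N,\mathbb SM).$$
For fixed $M$, they are invertible for all $N$ if and only if $\underline{\operatorname{Hom}}(M,-)$ is exact.

**(d)** The algebra $A$ is exact if and only if $\mathcal C_A$ has a relative Serre functor, if and only if $(\mathbb S,\phi)$ is one. In that case $\mathbb S$ is an equivalence.

For $V={}^*M\otimes N$, the functors in (a) and (b) are the functors $\widetilde L(\overline M\boxtimes N)$ and $L(\overline M\boxtimes N)$ of [BM]. Thus Theorem 1 contains the two theorems of [BM] cited above. Its proof is a Yoneda argument. The main work is to decide when (d) applies.

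Call an object *central* if it admits a half-braiding, that is, if it lifts to the Drinfeld centre. Write $X^n=X^{\otimes n}$, and consider two conditions.

- **(Z)** Every object of $\mathcal C$ is a quotient of a central object.
- **(G)** No object $X$ satisfies $\ell(X^n)\ge n!$ for all $n\ge1$.

Condition (G) holds if $\mathcal C$ has *moderate growth*, meaning that $\ell(X^n)$ grows at most exponentially for each $X$.

**Theorem 2.** Suppose $\mathcal C$ satisfies (Z) and (G). For an algebra $A\in\mathcal C$, the following are equivalent.

1. The module coend (1.1) is a relative Serre functor of $\mathcal C_A$.
2. $A$ is exact.
3. $A$ has no nonzero nilpotent ideal.
4. $A$ is a finite product of simple algebras.

Every braided category satisfies (Z). So, for categories of moderate growth, Theorem 2 removes from [CS, Theorem A(3)] the fibre functor and all assumptions on the field, and it weakens "symmetric" to "braided". It answers the supergroup question affirmatively. It also contains the criterion of [CSZ] over algebraically closed fields, and its proof does not use that criterion. Neither (Z) nor (G) can be omitted (§5).

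The results of [CS] on commutative ind-algebras, and those of [Sk1], are not subsumed by Theorem 2.

## 2. Preliminaries

We treat $\mathcal C$ as strict. The tensor product is exact and $\mathbf 1$ is simple. The duality maps are
$$\mathrm{ev}_X:X^*\otimes X\to\mathbf 1,\qquad \mathrm{coev}_X:\mathbf 1\to X\otimes X^*,$$
$$\mathrm{ev}'_X:X\otimes{}^*X\to\mathbf 1,\qquad \mathrm{coev}'_X:\mathbf 1\to{}^*X\otimes X.$$
For $X\ne0$ the coevaluations are monomorphisms.

Write $\mu,u$ for the multiplication and unit of $A$. The action $\rho_M:M\triangleright A\to M$ is an epimorphism of right modules. It splits if $M$ is *free*, that is, of the form $X\triangleright A$.

The functor $M\mapsto{}^*M$ is an anti-equivalence from right to left $A$-modules, with inverse $L\mapsto L^*$. The duality adjunctions restrict to natural isomorphisms
$$\operatorname{Hom}_{A|B}(V,{}^*M\otimes N)\cong\operatorname{Hom}_B(M\otimes_AV,N), \tag{2.1}$$
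$$\operatorname{Hom}_A(M,L^*)\cong\operatorname{Hom}(M\otimes_AL,\mathbf 1),\qquad \underline{\operatorname{Hom}}(M,N)\cong(M\otimes_A{}^*N)^*. \tag{2.2}$$
See [BM, Lemma 1.1 and Proposition 2.5], whose proofs do not use finiteness. The map (2.1) sends $\xi$ to the morphism induced by $(\mathrm{ev}'_M\otimes N)(M\otimes\xi)$. By (2.2),
$$\underline{\operatorname{Hom}}(X\triangleright M,Y\triangleright N)\cong Y\otimes\underline{\operatorname{Hom}}(M,N)\otimes X^*. \tag{2.3}$$

Let $\operatorname{Tor}_i(M,L)\in\mathcal C$ be the homology of the bar complex $M\otimes A^{\bullet}\otimes L$. Then $\operatorname{Tor}_0(M,L)=M\otimes_AL$. The usual contracting homotopy shows that higher Tor vanishes if either argument is free. Exactness of $\otimes$ gives long exact sequences in both variables. When the first arguments are bimodules, these are sequences of left modules. Hence, by (2.2),
$$A\text{ is exact}\iff\operatorname{Tor}_1\equiv0\iff\otimes_A\text{ is exact in both variables}. \tag{2.4}$$
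This property is called absolute flatness in [CS].

The next lemma is the standard Eilenberg–Watts argument; compare [EGNO, §7.11]. Let $F:\mathcal C_A\to\mathcal C_B$ be a module functor, with structure isomorphisms $c_{X,M}:F(X\triangleright M)\to X\triangleright F(M)$. Put
$$\kappa_M=F(\rho_M)\,c_{M,A}^{-1}:M\otimes F(A)\to F(M).$$
This is natural in $M$. Since $\rho_{X\triangleright M}=X\otimes\rho_M$, the module functor axioms give
$$c_{X,M}\,\kappa_{X\triangleright M}=X\otimes\kappa_M. \tag{2.5}$$

**Lemma 3.** The map $\kappa_A$ makes $F(A)$ an $(A,B)$-bimodule, and $\kappa$ induces a module transformation $\varepsilon:-\otimes_AF(A)\to F$. It is invertible if and only if $F$ is right exact. For every bimodule $V$, evaluation at $A$ is a bijection from module transformations $-\otimes_AV\to F$ to bimodule maps $V\to F(A)$.

*Proof.* Naturality with respect to $\rho_M$, together with (2.5), gives
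$$\kappa_M(\rho_M\otimes F(A))=\kappa_M(M\otimes\kappa_A).$$
Naturality of $c$ with respect to $u$ gives $\kappa_A(u\otimes F(A))=\mathrm{id}$. So $\kappa_A$ is an action and $\kappa$ descends to $\varepsilon$, which is a module transformation by (2.5).

The map $\varepsilon$ is invertible on $A$, hence on free modules. Every module is a cokernel of a map between free modules. So $\varepsilon$ is invertible exactly when $F$ is right exact.

Let $\theta:-\otimes_AV\to F$ be a module transformation. Then $\theta_{M\triangleright A}=c_{M,A}^{-1}(M\otimes\theta_A)$. By naturality with respect to $\rho_M$, the composite $M\otimes V\to M\otimes_AV\to F(M)$ equals $\kappa_M(M\otimes\theta_A)$. Thus $\theta_A$ determines $\theta$, and the case $M=A$ shows that $\theta_A$ is a bimodule map. Conversely, a bimodule map $f$ is the value at $A$ of $\varepsilon\circ(-\otimes_Af)$. ∎

## 3. Proof of Theorem 1

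We recall the definitions of [BM, §3]. Let $S(M,N)$ be contravariant in $M\in\mathcal C_A$ and covariant in $N\in\mathcal C_A$. A *pre-balancing* consists of natural isomorphisms $\beta^X_{M,N}:S(M,X\triangleright N)\to S(X^*\triangleright M,N)$. The *module end* is terminal among dinatural families $\xi_M:E\to S(M,M)$ satisfying
$$S(\mathrm{ev}_X\triangleright M,M)\,\xi_M=\beta^X_{X\triangleright M,M}\,\xi_{X\triangleright M}. \tag{3.1}$$

The coends are taken over the right module category $\mathcal C_A^{\rm op}$. In terms of $\mathcal C_A$, the data are a functor $T(U,U')$, covariant in $U$ and contravariant in $U'$, and natural isomorphisms $\gamma^X_{U,U'}:T(X^*\triangleright U,U')\to T(U,X\triangleright U')$. The *module coend* is initial among dinatural families $\lambda_U:T(U,U)\to E$ satisfying
$$\lambda_U\,T(\mathrm{ev}_X\triangleright U,U)=\lambda_{X\triangleright U}\,\gamma^X_{X\triangleright U,U}. \tag{3.2}$$
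We use the same pre-balancings as [BM].

**(a)** Here $S(M,N)={}^*M\otimes F(N)$ and $\beta=\mathrm{id}\otimes c$, using ${}^*(X^*\otimes M)={}^*M\otimes X$. Since ${}^*(\mathrm{ev}_X)=\mathrm{coev}'_X$, condition (3.1) reads
$$(\mathrm{id}\otimes c_{X,M})\,\xi_{X\triangleright M}=({}^*M\otimes\mathrm{coev}'_X\otimes F(M))\,\xi_M. \tag{3.3}$$

By (2.1), families of bimodule maps $\xi_M:V\to{}^*M\otimes F(M)$ correspond to families $\theta_M:M\otimes_AV\to F(M)$. Dinaturality of $\xi$ corresponds to naturality of $\theta$. Apply (2.1), for the module $X\triangleright M$, to both sides of (3.3). By the zigzag identity, the result is
$$c_{X,M}\,\theta_{X\triangleright M}=X\otimes\theta_M.$$
So the admissible families with source $V$ are exactly the module transformations $-\otimes_AV\to F$. By Lemma 3 they are represented by $F(A)$. The same lemma gives the assertion about quasi-inverses.

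**(b)** Here $T(U,U')={}^*U'\otimes G(U)$, and $\gamma$ comes from $G(X^*\triangleright U)\cong{}^*X\otimes G(U)$. Define
$$G^\sharp:{}_A\mathcal C\to{}_{B^{**}}\mathcal C,\qquad G^\sharp(L)=G(L^*)^*.$$
The module structure of $G$ gives $G^\sharp(L\otimes Y)\cong G^\sharp(L)\otimes Y$. Thus $G\mapsto G^\sharp$ is an anti-equivalence onto the category of right $\mathcal C$-module functors. It exchanges left and right exactness.

Put $L={}^*U$ and $Y={}^*X$. Suppressing the structure isomorphisms of $G$, condition (3.2) becomes
$$\lambda_{X\triangleright U}=\lambda_U\,(L\otimes\mathrm{ev}'_Y\otimes G(U)).$$
For $\xi_L=\lambda_U^*:V^*\to G^\sharp(L)\otimes L^*$, this says
$$\xi_{L\otimes Y}=(G^\sharp(L)\otimes\mathrm{coev}_Y\otimes L^*)\,\xi_L.$$
This is (3.3) for $G^\sharp$, in $\mathcal C$ with the reversed tensor product. By (a), the terminal such family has source $G^\sharp(A)=G(A^*)^*$. Also by (a), right exact functors $G^\sharp$ correspond to bimodules through $G^\sharp\cong G^\sharp(A)\otimes_A-$. Dualizing back proves (b).

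**(c)** Apply (a) with $B=\mathbf 1$ and $F=\underline{\operatorname{Hom}}(M,-)$. The anti-equivalence $(-)^*:{}_A\mathcal C\to\mathcal C_A$ sends ${}^*U\otimes F(U')$ to $T(U,U')=F(U')^*\triangleright U$. It turns (3.3) into (3.2) with $\gamma=c^*\otimes\mathrm{id}$, which is the pre-balancing in (1.1). So the coend exists and equals $F(A)^*$.

This identification is natural in $F$. Replacing $F$ by $F(-)\otimes X^*$ replaces $\kappa$ by $\kappa\otimes X^*$. Hence the module structure that (2.3) induces on the coend is
$$\mathbb S(X\triangleright M)\cong(\underline{\operatorname{Hom}}(M,A)\otimes X^*)^*=X^{**}\triangleright\mathbb S(M).$$
Finally, using (2.2), set
$$\phi_{M,N}=\varepsilon_N^*:F(N)^*\to(N\otimes_AF(A))^*=\underline{\operatorname{Hom}}(N,\mathbb SM).$$
Since $F$ is left exact, Lemma 3 shows that $\phi_{M,-}$ is invertible exactly when $F$ is exact.

**(d)** If $A$ is exact, then $(\mathbb S,\phi)$ is a relative Serre functor by (c). Conversely, if a relative Serre functor $S$ exists, then $\underline{\operatorname{Hom}}(M,-)^*\cong\underline{\operatorname{Hom}}(-,SM)$ takes epimorphisms to monomorphisms. So $\underline{\operatorname{Hom}}(M,-)$ is exact.

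Suppose $A$ is exact. For $N\in\mathcal C_A$, the right module functor $L\mapsto{}^*(L^*\otimes_A{}^*N)$ is exact by (2.4). By the mirror image of Lemma 3, it is $S'N\otimes_A-$ for a right module $S'N$ that is functorial in $N$. By (2.2), $\underline{\operatorname{Hom}}(S'N,M)\cong{}^*\underline{\operatorname{Hom}}(M,N)$. Combining this with $\phi$ gives natural isomorphisms
$$\underline{\operatorname{Hom}}(M,\mathbb SS'N)\cong\underline{\operatorname{Hom}}(M,N)\cong\underline{\operatorname{Hom}}(S'\mathbb SM,N).$$
Applying $\operatorname{Hom}(\mathbf 1,-)$ and the Yoneda lemma shows that $S'$ is quasi-inverse to $\mathbb S$. ∎

## 4. Proof of Theorem 2

Assume (Z) and (G). The key point is that every prime algebra is simple and exact. We prove this by two counting arguments, each of which would otherwise produce an object of factorial growth.

### 4.1. Notation

For a right module $H$, the map $A\to{}^*H\otimes H$ corresponding to $\mathrm{id}_H$ under (2.1) is a bimodule map. Its kernel is the *annihilator* of $H$, the largest subobject $K\subset A$ with $HK=0$. We call $H$ *faithful* if this ideal is zero. Similarly, the annihilator of a left module $L$ is the kernel of $A\to L\otimes L^*$. It equals the annihilator of the right module $L^*$.

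Central objects are closed under tensor products and duals. Let $Z$ be central, with a chosen half-braiding $\sigma_X:X\otimes Z\to Z\otimes X$. Then $\sigma^{-1}$ makes $Z\triangleright-$ an exact module endofunctor of $\mathcal C_A$. Its bimodule in Lemma 3 is
$$P_Z=Z\otimes A,\qquad\text{with left action }(Z\otimes\mu)(\sigma_A\otimes A).$$
We have
$$-\otimes_AP_Z\cong Z\triangleright-,\qquad P_Z\cong A\otimes Z\ \text{ as left modules}. \tag{4.1}$$
The first isomorphism is Lemma 3, and the second is given by $\sigma_A$.

### 4.2. The first counting argument

**Proposition 4.** Let $A\neq0$, let $Z$ be central, and let $W$ be a quotient bimodule of $P_Z$. For every monomorphism $L'\to L$ of left modules, the kernel of $W\otimes_AL'\to W\otimes_AL$ is not a faithful left module.

*Proof.* **Step 1: reduction.** Define endofunctors of $\mathcal C_A$ by
$$\Theta(N)=(W\otimes_A{}^*N)^*,\qquad\Psi(N)=(P_Z\otimes_A{}^*N)^*.$$
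They are left exact module functors, and $\Theta$ is a subfunctor of $\Psi$. By (2.2), $\Psi$ is right adjoint to $-\otimes_AP_Z$. By (4.1), $\Psi\cong Y\triangleright-$ as a functor, where $Y={}^*Z$ is central.

For a submodule $G\subset N$ we have
$$\Psi(G)\cap\Theta(N)=\Theta(G), \tag{4.2}$$
because both sides are the kernel of $\Theta(N)\to\Theta(N/G)\subset\Psi(N/G)$.

Let $\Theta_0(N)$ be the image of $\kappa_N:N\otimes\Theta(A)\to\Theta(N)$. This defines a subfunctor of $\Theta$ with three properties:

- It preserves epimorphisms, by naturality of $\kappa$.
- The module structure of $\Theta$ identifies $\Theta_0(X\triangleright N)$ with $X\triangleright\Theta_0(N)$, by (2.5).
- If $G$ is free, then $\Theta_0(G)=\Theta(G)$, because $\rho_G$ splits.

The dual of the kernel in the statement is the cokernel of $\Theta(L^*)\to\Theta(L'^*)$. By the first property, it is a quotient of $\Theta(L'^*)/\Theta_0(L'^*)$. So it suffices to show that $H=\Theta(N)/\Theta_0(N)$ is never faithful.

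Suppose that $H$ is faithful. Replacing $N$ by ${}^*H\triangleright N$ replaces $H$ by ${}^*H\triangleright H$. We may therefore assume that there is a monomorphism $\iota:A\to H$ of right modules. Let $q:\Theta(N)\to H$ be the projection.

**Step 2: lifting $\iota$.** Let $I$ be the injective hull of $\mathbf 1$ in the Grothendieck category $\operatorname{Ind}\mathcal C$. It is the directed union of its subobjects lying in $\mathcal C$. For $X\in\mathcal C$ we have
$$\operatorname{Hom}(-,I\otimes X)\cong\operatorname{Hom}(-\otimes{}^*X,I).$$
Hence $I\otimes X$ is injective. Moreover, $\dim\operatorname{Hom}({}^*X,I)$ is the composition multiplicity of $\mathbf 1$ in ${}^*X$, so
$$\dim\operatorname{Hom}(\mathbf 1,I\otimes X)\le\ell(X). \tag{4.3}$$

The epimorphism $I\otimes q$ has injective kernel $I\otimes\Theta_0(N)$, so it splits in $\operatorname{Ind}\mathcal C$. Choose $t:I\to I\otimes\Theta(N)$ with $(I\otimes q)t=I\otimes\iota u$.

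Fix any subobject $E\subset I$ lying in $\mathcal C$. Choose $E'\in\mathcal C$ with $E\subset E'\subset I$ and $t(E)\subset E'\otimes\Theta(N)$. Then $t|_E$ extends to a module map
$$s:E\triangleright A\to E'\triangleright\Theta(N).$$
The composite $(E'\otimes q)s$ is the tensor product of the inclusion $E\subset E'$ with $\iota$, so it is a monomorphism.

Put $N_n=(Y^n\otimes E')\triangleright N$. Under the module structure of $\Theta$, the image of $Y^n\triangleright s$ is a submodule $K_n\subset\Theta(N_n)$ satisfying
$$K_n\cong(Y^n\otimes E)\triangleright A,\qquad K_n\cap\Theta_0(N_n)=0. \tag{4.4}$$

**Step 3: accumulating free submodules.** Starting from $G_0=0$, we construct submodules $G_n\subset N_n$ with
$$G_n\cong(Y^{n-1}\otimes E)^{\oplus n}\triangleright A\qquad(n\ge1).$$
Suppose $G_n$ is given. It is free, so (4.2) yields
$$\Psi(G_n)\cap\Theta(N_n)=\Theta(G_n)=\Theta_0(G_n)\subset\Theta_0(N_n).$$
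By (4.4), $\Psi(G_n)\cap K_n=0$. Define $G_{n+1}$ as the image of
$$\Psi(G_n)\oplus K_n\subset\Psi(N_n)\cong Y\triangleright N_n=N_{n+1}.$$
Since $\Psi(G_n)\cong Y\triangleright G_n$, this submodule has the required form.

**Step 4: counting.** As $\mathbf 1\subset A$, we obtain monomorphisms
$$(Y^{n-1}\otimes E)^{\oplus n}\hookrightarrow Y^n\otimes E'\otimes N$$
in $\mathcal C$. Tensor on the right with $N^{n-1}$ and put $X=Y\otimes N$. Since $Y$ is central, we get
$$(E\otimes X^{n-1})^{\oplus n}\hookrightarrow E'\otimes X^n\subset I\otimes X^n.$$
Let $a_n=\dim\operatorname{Hom}(\mathbf 1,I\otimes X^n)$. Then
$$n\dim\operatorname{Hom}(\mathbf 1,E\otimes X^{n-1})\le a_n.$$
The object $X$ does not depend on $E$. Taking the supremum over $E$ gives $na_{n-1}\le a_n$. Since $a_0=1$, (4.3) gives $\ell(X^n)\ge a_n\ge n!$ for all $n$. This contradicts (G). ∎

### 4.3. Prime algebras

In §§4.3–4.5, assume that $A$ is *prime*: it is nonzero, and any product of two nonzero ideals is nonzero.

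Let $J$ be a minimal nonzero ideal. For any nonzero ideal $K$ we have $0\ne JK\subset J\cap K$, so $J\subset K$. Consequently:

- $J^2=J$.
- Every module is either faithful or killed by $J$.
- $J$ is faithful as a left module and as a right module.
- Modules killed by $J$ are closed under subquotients and, since $J^2=J$, under extensions.

**Lemma 5.** Let $X$ be central and let $W$ be a subquotient bimodule of $P_X$.

**(i)** $J\cdot\operatorname{Tor}_i(W,L)=0$ for all left modules $L$ and all $i\ge1$.

**(ii)** If $JW=W$, then $WJ=W$.

*Proof.* (i) By dimension shifting, $\operatorname{Tor}_i(W,L)$ is the kernel of $W\otimes_A-$ applied to the inclusion of an $i$-th syzygy of $L$ in a free module. So Proposition 4 proves (i) for quotients of $P_X$. In general write $W=V/V'$ with $V'\subset V\subset P_X$, and use the exact sequence
$$\operatorname{Tor}_{i+1}(P_X/V,L)\to\operatorname{Tor}_i(W,L)\to\operatorname{Tor}_i(P_X/V',L).$$

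(ii) Put $W'=W/WJ$. Then $JW'=W'$ and $W'J=0$. As $J=J^2$, it follows that $W'\otimes_AJ=0$.

Since $J$ is a faithful left module, $A$ embeds in the left module $L=J\otimes J^*$. We have $W'\otimes_AL=0$. Hence the connecting map
$$\operatorname{Tor}_1(W',L/A)\to W'\otimes_AA=W'$$
is an epimorphism of left modules. By (i), $JW'=0$, so $W'=0$. ∎

### 4.4. The second counting argument

By (Z), fix a central object $Z$ and an epimorphism $Z\to J$ in $\mathcal C$. Let $X_0$ be any central object and $N_0\subset P_{X_0}$ any right submodule.

Put $P_i=P_{Z^i\otimes X_0}$. As a right module, $P_{i+1}=Z\triangleright P_i$. The left action on $P_i$ gives a morphism of right modules
$$m_i:P_{i+1}=Z\otimes P_i\to J\otimes P_i\to P_i.$$
Define recursively
$$Q_i=m_i(Z\triangleright N_i)=JN_i\subset P_i,\qquad N_{i+1}=(Z\triangleright N_i)\cap\ker m_i\subset P_{i+1}.$$
Each $Q_i$ is a **sub-bimodule** of $P_i$ with $JQ_i=Q_i$. We have exact sequences of right modules
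$$0\to N_{i+1}\to Z\triangleright N_i\to Q_i\to0. \tag{4.5}$$

In the Grothendieck ring of $\mathcal C$, write $x\le y$ if $y-x$ is the class of an object. Multiplication on either side by the class of an object preserves this order.

**Lemma 6.** Let $L$ be a left module and $D\in\mathcal C$. If $[Z]^i[D]\le[N_i\otimes_AL]$ for all $i\ge0$, then $D=0$.

*Proof.* The action $J\otimes P_i\to P_i$ has a mate $P_i\to{}^*J\otimes P_i$. By (4.1), $P_i$ is a free left module. So this mate is obtained from $A\to{}^*J\otimes J\subset{}^*J\otimes A$ by tensoring on the right with an object. It is a monomorphism because $J$ is a faithful right module. It maps $N_i$ into ${}^*J\otimes Q_i$, and therefore
$$[N_i]\le[{}^*J][Q_i].$$

Suppose $D\neq0$. Put $z=[Z]$, $y=[{}^*J]$ and $y'=[L\otimes D^*]$. The element $z$ is central in the Grothendieck ring. Since $\mathbf 1\subset D\otimes D^*$ and $N_i\otimes_AL$ is a quotient of $N_i\otimes L$, we have
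$$z^i\le z^i[D][D^*]\le[N_i]\,y'\le y\,[Q_i]\,y'.$$
By (4.5),
$$z^n[N_0]=[N_n]+\sum_{i=0}^{n-1}z^{n-1-i}[Q_i].$$
Multiply on the left by $y$ and on the right by $y'$. With $w=y[N_0]y'$, this gives $z^nw\ge nz^{n-1}$. Multiplying by $w^{n-1}$ gives
$$(zw)^n\ge n\,(zw)^{n-1}\qquad(n\ge1).$$
Now $zw$ is the class of $X=Z\otimes{}^*J\otimes N_0\otimes L\otimes D^*$. Hence $\ell(X^n)\ge n!$ for all $n$, contradicting (G). ∎

### 4.5. Prime algebras are simple and exact

**Proposition 7.** Every prime algebra $A$ is simple and exact.

*Proof.* **Simplicity.** Apply §4.4 with $X_0=\mathbf 1$ and $N_0=A$, and put $L=A/J$. By Lemma 5(ii),
$$Q_i\otimes_AL=Q_i/Q_iJ=0.$$
So (4.5) gives epimorphisms $N_{i+1}\otimes_AL\to Z\otimes(N_i\otimes_AL)$. By induction, $Z^i\otimes(A/J)$ is a quotient of $N_i\otimes_AL$. Lemma 6 gives $A/J=0$. Thus $A=J$ is simple.

**Exactness.** Let $M$ be a right module and $L$ a left module. By (Z), choose a central object $X_0$ mapping onto $M$ in $\mathcal C$. This gives an epimorphism of right modules $P_{X_0}\to M$. Apply §4.4 to its kernel $N_0$, and set
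$$D_i=\ker(N_i\otimes_AL\to P_i\otimes_AL).$$
Then $D_0\cong\operatorname{Tor}_1(M,L)$. The map $m_i$ gives a commutative square
$$\begin{array}{ccc}
Z\otimes N_i\otimes_AL&\longrightarrow&Z\otimes P_i\otimes_AL\\
\downarrow&&\downarrow\\
Q_i\otimes_AL&\longrightarrow&P_i\otimes_AL.
\end{array}$$
The kernel of the top arrow is $Z\otimes D_i$. Since $J=A$, Lemma 5(i) gives $\operatorname{Tor}_1(P_i/Q_i,L)=0$, so the bottom arrow is a monomorphism. Therefore the left arrow kills $Z\otimes D_i$.

By (4.5) and right exactness, $Z\otimes D_i$ lies in the image of
$$N_{i+1}\otimes_AL\to Z\otimes N_i\otimes_AL.$$
Its preimage is $D_{i+1}$, because $P_{i+1}=Z\triangleright P_i$. So $D_{i+1}$ maps onto $Z\otimes D_i$. By induction,
$$[Z]^i[D_0]\le[D_i]\le[N_i\otimes_AL].$$
Lemma 6 gives $D_0=0$. By (2.4), $A$ is exact. ∎

### 4.6. Completion of the proof

Let $A$ be any algebra. Theorem 1(d) gives (1) ⇔ (2).

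**(2) ⇒ (3).** For every ideal $K$ we have $K/K^2\cong\operatorname{Tor}_1(A/K,A/K)=0$. So a nilpotent ideal is zero.

**(3) ⇒ (4).** Let $\mathfrak p_1,\dots,\mathfrak p_r$ be the distinct annihilators of the composition factors of the right module $A$. If ideals $K,K'$ do not kill a simple module $T$, then $TKK'=T$. So each $A/\mathfrak p_j$ is prime, and hence simple by Proposition 7.

The $\mathfrak p_j$ are thus distinct maximal ideals, and so are pairwise comaximal. Their intersection kills every composition factor of $A$. It is therefore nilpotent, and hence zero. The Chinese remainder theorem gives $A\cong\prod_jA/\mathfrak p_j$.

**(4) ⇒ (2).** Simple algebras are prime, hence exact by Proposition 7. Modules and relative tensor products over a finite product of algebras decompose along the factors. So a finite product of exact algebras is exact. ∎

## 5. Scope and sharpness

**Braided categories.** In a braided category every object is central. Theorem 2 therefore applies to every braided tensor category of moderate growth, over any field. This includes the finite-dimensional representations of any affine group scheme or supergroup scheme, since there $\ell(X^n)\le(\dim_\Bbbk X)^n$.

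**Finite categories.** Let $\mathcal C$ be finite and $\Bbbk$ algebraically closed. Then $\ell(X^n)\le\operatorname{FPdim}(X)^n$, so (G) holds. Every object is a subquotient of a central object [EO, Proposition 3.39], and projective objects are injective [EO, Proposition 2.3]. So every projective object is a direct summand of a central object, which gives (Z).

**Condition (G) cannot be omitted.** Coulembier and Sherman [CS] construct, in a symmetric tensor category of superexponential growth, a commutative algebra that has no nonzero nilpotent ideal and is not a product of simple algebras. There (Z) holds and (3) ⇒ (4) fails.

**Condition (Z) cannot be omitted.** Skryabin [Sk2, Theorem 0.1 and Lemma 1.2] constructs a Hopf algebra $H$ with bijective antipode that is neither left nor right flat over a finite-dimensional Hopf subalgebra $A$. The category $\mathcal C$ of finite-dimensional right $H$-comodules has moderate growth. The algebra $A$ is simple in $\mathcal C$, by the fundamental theorem of Hopf modules.

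By (2.2), the vector space underlying $\underline{\operatorname{Hom}}(M,N)$ consists of all $A$-linear maps $M\to N$. If $A$ were exact, each $\rho_M$ would therefore have an $A$-linear section. Every $M\in\mathcal C_A$ would then be projective as an ordinary $A$-module. But $H$ is a directed union of such modules, so it would be flat. Hence (4) ⇒ (2) fails in this category.
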